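\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}^+}
\newcommand{\bC}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bz}{\mathbf z}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sW}{\mathscr W}
\newcommand{\rH}{\mathrm H}
\newcommand{\Kato}{\mathbf{Kato}}
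\newcommand{\Eis}{\mathbf{Eis}}
\newcommand{\Ev}{\mathbf{Ev}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\univ}{\mathbf{univ}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof of Kato's explicit reciprocity law\\ in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous red\'emontrons la loi de r\'eciprocit\'e de S.~Wang sur l'espace des poids,
\`a l'aide d'une formule ferm\'ee pour l'exponentielle duale et d'un calcul en
niveau fini.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
S.~Wang proved that the dual exponential of Kato's Euler system, deformed over
weight space, is a product of two Eisenstein series. We give a short proof. We
write the dual exponential in closed form, as a Taylor coefficient after a change
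of variable, and evaluate it on a single cup product at finite level. The
reciprocity law in classical weights is not assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}\label{notations}
We fix a prime $p$ and an integer $j\geq1$. Groups act on the left, cohomology is
continuous, and the cup product of two $1$-cocycles is
$(f\cup g)(\sigma,\tau)=f(\sigma)\otimes\sigma g(\tau)$.\footnote{The sources use
both left and right actions. With our convention, the cup product of the Kummer
classes of the two rows of a matrix $x$ produces the factor $+\det x$, as in
\cite[\S4.3.2]{W2}.} We write $O(p^n)$ for $p^n$ times a bounded quantity.

\subsubsection*{Fields and groups}
Put $\fK^+=\Q_p\{q/p\}$, and let $\fK$ be the completion of its fraction field
for the Gauss valuation $v_p$, so that $v_p(q)=1$. Choose in $\overline\fK$ compatible
roots of unity $\zeta_N$ and compatible roots $q_N=q^{1/N}$. Put
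$\fK_N=\fK[\zeta_N,q_N]$, $\fK_N^+=\fK^+[\zeta_N,q_N]$ and
$\cG_N=\Gal(\overline\fK/\fK_N)$. The derivation $\partial=q\frac d{dq}$ is
continuous on each $\fK_N$.

From now on $M\geq1$ satisfies $v_p(M)\geq v_p(2p)$, and $N$ always denotes
$Mp^n$ with $n\geq0$. Put
\[\fK_{Mp^\infty}=\textstyle\bigcup_n\fK_N,\qquad
P_N=\Gal(\fK_{Mp^\infty}/\fK_N),\qquad P=P_M .\]
For $\sigma\in\cG_M$, define $\chi=\chi(\sigma)$ and $u=u(\sigma)$ in $\Z_p$ by
$\sigma\zeta_{p^i}=\zeta_{p^i}^\chi$ and $\sigma q_{p^i}=\zeta_{p^i}^uq_{p^i}$, and put
$v=\log\chi$. Then $(u,v)$ is a bijection from $P_N$ onto $(N\Z_p)^2$, and $u$ is a
cocycle with values in $\Z_p(1)$.

\subsubsection*{Matrices}
Let $\mathbb I_0(p)\subset\mathrm{GL}_2(\Z_p)$ be the group of matrices that are
upper triangular modulo $p$, and let $\bM_2^{(p)}$ be the set of
$x\in\bM_2(\Q\otimes\hat\Z)$ with $x_p\in\mathbb I_0(p)$. Every compact open subset of
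$\bM_2^{(p)}$ is a finite disjoint union of sets $rX$, where $r\in\Q_+^*$ is a
$p$-adic unit and
\[X=A+M\bM_2(\hat\Z),\qquad
A=\bigl(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\bigr)
\in\bM_2(\Z)\cap\mathbb I_0(p).\]
We fix such an $X$, write
$x=\bigl(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\bigr)$ for its elements, and let
$X_N$ be its image modulo $N$. An element of $\Gal(\fK_N/\fK_M)$ acts on $X_N$ by
adding $x\binom u{\chi-1}$ to the second column of $x$, where $u$ and $\chi-1$ are read
in $M\Z_p/N\Z_p=M\Z/N\Z$. This is its action on the pair
$(q_N^a\zeta_N^b,q_N^{a'}\zeta_N^{b'})$. As $x$ is invertible modulo $p$,
\begin{equation}\label{free}
\begin{gathered}
\Gal(\fK_N/\fK_M)\text{ acts simply transitively on}\\
\text{the elements of $X_N$ with a given first column.}
\end{gathered}
\end{equation}

\subsection{Kato's Euler system}\label{kato}
For an integer $c\geq1$ prime to $6M$, put
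\begin{gather*}
\Pi(Q,Y)=\prod_{i\geq0}(1-Q^iY)\prod_{i\geq1}(1-Q^iY^{-1}),\\
\Theta_c(Q,Y)=Q^{(c^2-1)/12}(-Y)^{(c-c^2)/2}\,\Pi(Q,Y)^{c^2}\,\Pi(Q,Y^c)^{-1}.
\end{gather*}
The Siegel units $g_{c,a/N,b/N}=\Theta_c(q,q_N^a\zeta_N^b)$ form a Galois invariant
distribution. Kato's measure $z_{\Kato,c,d}$ is the cup product of the Kummer classes
of two such distributions, one for each row \cite{Ka2,Co,W1}. It is invariant under the
homotheties $x\mapsto rx$ above. The reciprocity law involves only its localisation, a
class in $\rH^2$ of $\cG_M$ with values in the $\Z_p(2)$-valued measures on $X$.
Writing $(g)$ for the Kummer class of $g$, we have by construction
\begin{equation}\label{cup}
\int_{x+N\bM_2(\hat\Z)}z_{\Kato,c,d}=(g_{c,a/N,b/N})\cup(g_{d,a'/N,b'/N})
\quad\text{in }\rH^2(\cG_N,\Z_p(2)).
\end{equation}
Elements $c,d\in\Z_p^*$ are viewed in $\hat\Z^*$, with component $1$ outside $p$, and
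$z_{\Kato,c,d}$ is then defined by continuity \cite[\S2.3.2]{W1}. Thus, for given $N$
and $s$, \eqref{cup} holds modulo $p^s$ if on the right we replace $c,d$ by any
positive integers close enough to them in $\hat\Z$.

\subsection{The family of Euler systems over weight space}
Let $\sW$ be the rigid space of continuous characters of $\Z_p^*$, and
$\kappa=\kappa^\univ$ its universal character. An integer $k$ is the point of $\sW$ with
$\Ev_k(\kappa(a))=a^{k-2}$. Let $\sA$ be the ring of any affinoid open subset of $\sW$
containing $\Z$, and put $\D=\sA\{T/p\}$, with unit ball $\D^+$. We regard $\mu\in\D$ as the
Amice transform of a distribution: the Dirac mass at $z\in\Z_p$ is
$\delta_z=(1+T)^z$, and $\int z^i\mu=((1+T)\frac d{dT})^i\mu|_{T=0}$. The group $P$
acts by $(\sigma\mu)(T)=\chi^{2-j}(1+T)^u\mu((1+T)^\chi-1)$, so for every polynomial $f$
\begin{equation}\label{action}
\int f(z)\,\sigma\mu=\chi^{2-j}\int f(u+\chi z)\,\mu .
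\end{equation}
This is the representation $\D_{1,j-2}$ of \cite[\S4.2.1]{W2}.

The continuous function
\[\Phi:\bM_2^{(p)}\to\D^+,\qquad\Phi(x)=\kappa(a)(\det x)^{-j}\,\delta_{b/a},\]
computed on $x_p$, satisfies $\sigma\Phi(x)=\chi^2\Phi(\sigma x)$. Wang's family is
$z_{\Kato,c,d}(\nu_j)=\Phi\cdot z_{\Kato,c,d}$. We put
\[\bz_X=\int_Xz_{\Kato,c,d}(\nu_j)\in\rH^2(\cG_M,\D^+).\]
The integral over $rX$ is $\kappa(r)r^{-2j}\bz_X$.

For $k\geq j+1$, we identify
$V_{k,j}=\Sym^{k-2}(\Q_pe_1\oplus\Q_pe_2)\otimes\Q_p(2-j)$ with the dual of the
polynomials of degree $\leq k-2$, by $\mu\mapsto\int(e_1+ze_2)^{k-2}\mu$. The action is
again \eqref{action}, and $\delta_0$ corresponds to $e_1^{k-2}$. The specialisation
$\Sp_{k,j}:\D\to V_{k,j}$ is restriction to these polynomials followed by $\Ev_k$.

\subsection{The Eisenstein distribution}
Let $E^{(m)}_{y,y'}$ and $F^{(m)}_{y,y'}$, for $y,y'\in\Q/\Z$, be the
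Eisenstein--Kronecker series of weight $m$ \cite{We}, normalised as in
\cite[\S2.1.2]{W1}. Put
\[E^{(m)}_{c,y,y'}=c^2E^{(m)}_{y,y'}-c^mE^{(m)}_{cy,cy'},\qquad
F^{(m)}_{c,y,y'}=c^2F^{(m)}_{y,y'}-c^{2-m}F^{(m)}_{cy,cy'} .\]
The distribution $z_{\Eis,c,d}(\kappa^\univ,j)$ on $\bM_2^{(p)}$ takes values in
$q$-series whose coefficients are analytic on $\sW$. By Zariski density it is
characterised\footnote{We take this interpolation property as the definition. The
integral written for the constant term in the arXiv version of \cite[\S3.2.1]{W2} gives a
Bernoulli polynomial at $c\{y\}$; the value at $\{cy\}$ is the one stated and used
there.} by the requirement that, for all integers $k\geq j+1$,
\begin{equation}\label{eis}
\Ev_k\int_{rX}z_{\Eis,c,d}(\kappa^\univ,j)=\frac{(rM)^{k-2-2j}}{(j-1)!}\,
F^{(k-j)}_{c,\alpha/M,\beta/M}\,E^{(j)}_{d,\gamma/M,\delta/M}.
\end{equation}
Its existence is proved again in \S\ref{family}.

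\subsection{Kato's explicit reciprocity law in families}
Let $\exp^*_\Kato$ and $\exp^*_{\Kato,\nu}$ be the dual exponential maps for $V_{k,j}$
and for $\D$ introduced in \cite[\S5.1]{W1} and \cite[\S4.2.2]{W2}. We construct them
directly in \S\ref{exp}. They are applied to a distribution by applying them to
its integrals over the sets $rX$. Our aim is the following theorem.

\begin{theo}[{\cite[Th\'eor\`eme 1.6]{W2}}]\label{main}
Let $j\geq1$ and $c,d\in\Z_p^*$. Then
\begin{itemize}
\item[$(1)$] $\exp^*_{\Kato,\nu}(z_{\Kato,c,d}(\nu_j))=z_{\Eis,c,d}(\kappa^\univ,j)$;
\item[$(2)$] for every integer $k\geq j+1$ we have
$\Ev_k\circ\exp^*_{\Kato,\nu}=\exp^*_\Kato\circ\,\Sp_{k,j}$ on all classes, and in
particular on $z_{\Kato,c,d}(\nu_j)$.
\end{itemize}
\end{theo}

The proof rests on two observations.

$\bullet$ The dual exponential is induced by an explicit equivariant map on
coefficients. On $F(q,t)\otimes\delta_z$, this map takes the coefficient of $t^{j-1}$ in
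$F(qe^{-zt},t)$. The result is a polynomial in $z$ of degree at most $j-1$, which gives (2).

$\bullet$ Modulo $p^s$, the class $\bz_X$ is a sum of corestrictions of cup products
\eqref{cup}. An equivariant map commutes with corestriction, so it can be evaluated on one
cup product. There a first order Taylor expansion turns each Kummer cocycle into a
homomorphism, and the cup product of two homomorphisms is a determinant.

\begin{remark}
The proof in \cite{W2} needs an integral theory of analytic $2$-cocycles, the
computation of the coinvariants of a double projective system with control of torsion, an
explicit limit of $2$-cocycles imported from \cite{W1}, and a recursion in the Lie algebra.
Our proof needs none of these. Its inputs are classical formulas for theta functions and
Eisenstein series, the basic properties of $\BdR$, and the almost vanishing of the Galois
cohomology of a perfectoid field. Some vanishing of this kind is already needed for the
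left side of (1) to be well defined.
\end{remark}

\begin{remark}
The reciprocity law in a fixed weight is due to Kato \cite{Ka1,Ka2}. So is the practice of
writing the classes as limits of corestrictions and computing modulo $p^s$ with bounded
denominators; see also Scholl \cite{Sl}. Lifting the Siegel units to $\BdR$ and
applying Tate's normalised traces \cite{Ta} is Colmez's idea \cite{Co}, carried out by Wang
\cite{W1}. We keep this idea, and we arrive at the same Riemann sums as they do. The recent
reciprocity law of Burungale and Sangiovanni Vincentelli for theta classes \cite{BS} also
follows Colmez's route, including its passage through Lie algebra cohomology. For another
dual exponential in families see Andreatta and Iovita \cite{AI}, and for the application
to $p$-adic $L$-functions see \cite{W3}.
\end{remark}

\section{A family of Eisenstein series}

\subsection{The theta function}
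In this subsection $c\geq1$ is an integer prime to $6M$. The function $\Theta_c$ is
compatible with norms under isogenies of degree prime to $c$
\cite[Proposition~1.3]{Ka2}. For the two standard isogenies of degree $p^n$ between Tate
curves, this reads
\begin{align}
\prod_{\zeta^{p^n}=1}\Theta_c(Q,\zeta Y)&=\Theta_c(Q^{p^n},Y^{p^n}),\label{N1}\\
\prod_{0\leq i<p^n}\Theta_c(Q^{p^n},Q^iY)&=\Theta_c(Q,Y).\label{N2}
\end{align}
Put $E_{c,m}(Q,Y)=-(Y\frac d{dY})^m\log\Theta_c(Q,Y)$ for $m\geq1$. The classical
$q$-expansions (\cite{We}, \cite[\S3]{Ka2}) give, for $(a,b)\not\equiv(0,0)\bmod N$,
\begin{equation}\label{Etheta}
E^{(m)}_{c,a/N,b/N}=E_{c,m}(q,q_N^a\zeta_N^b).
\end{equation}

\begin{lemma}\label{theta}
Let $a,b$ be integers, not both divisible by $p$. Let $(Q,Y)$ be either
$(q,q_N^a\zeta_N^b)$ or $(q^{p^n},q_M^a\zeta_M^b)$.
\begin{itemize}
\item[$(1)$] Let $Y_1\in YQ^\Z$ and $Y_2\in Y^cQ^\Z$ satisfy $0\leq v_p(Y_i)<v_p(Q)$. Then
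$\Theta_c(Q,Y)$ is the product of $\Pi(Q,Y_1)^{c^2}\Pi(Q,Y_2)^{-1}$ and an element of
$\pm Q^\Z Y^\Z$, and $0\leq v_p(\Pi(Q,Y_i))\leq1$.
\item[$(2)$] The coefficients of total degree $\leq j$ of the power series
\[\cL(r,w)=\log\bigl(\Theta_c(Qe^r,Ye^w)/\Theta_c(Q,Y)\bigr)\]
are bounded in terms of $p$ and $j$ only.
\end{itemize}
\end{lemma}
\begin{proof}
The factorisation follows from the identity $\Pi(Q,QY)=-Y^{-1}\Pi(Q,Y)$. Every factor $1-Z$ of
$\Pi(Q,Y_i)$ has $v_p(Z)>0$, except possibly $1-Y_i$. If $v_p(Y_i)=0$, then $N\mid a$, so
$p\nmid b$ and $Y_i$ is a root of unity different from $1$. Hence $v_p(1-Y_i)\leq1$. This
proves (1).

In (2), the monomial contributes a linear form in $r,w$ with integer coefficients. Each
factor $1-Z$ contributes an integer multiple of
$\log\bigl(1-\frac Z{1-Z}(e^{ir+i'w}-1)\bigr)$, with $i,i'\in\Z$ and
$v_p(\frac Z{1-Z})\geq-1$.
\end{proof}

\subsection{The distribution $z_{\Eis,c,d}(\kappa^\univ,j)$}\label{family}
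The next lemma is the usual construction of the Eisenstein measure, whose constant term is
Mazur's Bernoulli measure.

\begin{lemma}\label{measure}
Let $c\in\Z_p^*$. The formula $\mu_1(a+N\hat\Z)=E^{(1)}_{c,a/N,\beta/M}(q^{p^n})$ defines a
bounded measure on $\varprojlim_n(\alpha+M\Z)/N\Z$ with values in $\fK_M^+$, and
\[\int a^{m-1}\mu_1=M^{m-1}F^{(m)}_{c,\alpha/M,\beta/M}\qquad(m\geq1).\]
\end{lemma}
\begin{proof}
For an integer $r\neq0$ of sign $\pm$, put
$\epsilon_{r,\beta}=\pm\sum_{i\geq1}(q_M^r\zeta_M^\beta)^{\pm i}$. Let $\mathrm B_m$ be
the Bernoulli polynomial. We have $E^{(1)}=F^{(1)}$, and for $0<a<N$ the classical
$q$-expansion of $F^{(m)}$ reads
\[N^{m-1}F^{(m)}_{a/N,\beta/M}(q^{p^n})
=-\frac{N^{m-1}}m\mathrm B_m\Bigl(\frac aN\Bigr)
+\sum_{r\equiv a\bmod N}r^{m-1}\epsilon_{r,\beta}.\]
By the distribution relation for $\mathrm B_m$, it follows that
$\mu_m(a+N\hat\Z)=N^{m-1}F^{(m)}_{c,a/N,\beta/M}(q^{p^n})$ is additive. So it is enough to
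show that $\mu_1$ is bounded and that, uniformly in $a$,
\[\mu_m(a+N\hat\Z)=a^{m-1}\mu_1(a+N\hat\Z)+O(p^n).\]
For the terms in $\epsilon$ both claims are clear. For the constant term, write the
representative of $ca$ in $\{1,\dots,N-1\}$ as $ca-Nh$ with $h\in\Z_p$. Since
$\frac{N^{m-1}}m\mathrm B_m(\frac aN)=\frac{a^m}{mN}-\frac{a^{m-1}}2+O(p^n)$, the constant
term of $\mu_m(a+N\hat\Z)$ is $a^{m-1}\bigl(\frac{c^2-c}2-ch\bigr)+O(p^n)$. This gives both
claims.
\end{proof}

Taking $m=k-j$ and comparing with \eqref{eis}, we obtain
\begin{equation}\label{eisfamily}
\int_Xz_{\Eis,c,d}(\kappa^\univ,j)
=\frac{M^{-1-j}}{(j-1)!}\Bigl(\int\kappa(a)a^{1-j}\mu_1\Bigr)E^{(j)}_{d,\gamma/M,\delta/M}.
\end{equation}
Replacing $X$ by $rX$ multiplies this by $\kappa(r)r^{-2j}$, as it does $\bz_X$. So part
(1) of Theorem~\ref{main} says that $\exp^*_{\Kato,\nu}(\bz_X)$ is given by
\eqref{eisfamily}.

\section{The explicit reciprocity law in families}

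\subsection{Preliminaries}
This subsection contains the standard facts on which the definition of the dual
exponential rests.

\subsubsection{Period rings}
Let $\bC$ and $L$ be the completions of $\overline\fK$ and $\fK_{Mp^\infty}$. The field $L$
is a completed residue field of the perfectoid disc with coordinate $q_M$ over the
completion of $\Q_p(\zeta_{Mp^\infty})$, so it is perfectoid \cite[Corollary~6.7]{Sz}. Let $\xi$
generate the kernel of Fontaine's map $\theta:\Ainf(L)\to\cO_L$. Let
$\tilde q_N,\tilde\zeta_N\in\Ainf(L)$ be the Teichm\"uller lifts of $(q_{Np^i})_i$ and
$(\zeta_{Np^i})_i$, and put $\tilde q=\tilde q_N^N$. Then $\tilde\zeta_N=\zeta_Ne^{t/N}$, where
$t$ is the usual uniformiser of $\BdR(L)$. Each $\BdR/t^i$ is a Banach algebra with unit
ball $\Ainf/\xi^i$. We put
\[\Lambda=\Ainf(\bC)/\xi^j,\quad\Lambda_L=\Ainf(L)/\xi^j,\quad
\B=\Lambda[1/p],\quad\B_L=\Lambda_L[1/p].\]
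The map $\Lambda_L/p\to\Lambda/p$ is injective, as one sees by filtering by powers of
$\xi$. Hence $\B_L\cap\Lambda=\Lambda_L$.

The rule $q\mapsto\tilde q$ defines a continuous lift $\fK\to\BdR(L)$ of the inclusion
$\fK\subset L$. Indeed, modulo $t^i$ the ring $\Ainf(L)[\xi/p]$ is bounded and contains
$\tilde q/p$, and its elements with invertible image in $\cO_L$ are invertible. So it receives
$\Z_p[q/p]_{(p)}$, whose completion is $\cO_\fK$. By Hensel's lemma the lift extends to
$\fK_N$, with $q_N\mapsto\tilde q_N$. In this way \emph{we regard $\fK_N[[t]]$ as a subring of
$\BdR(L)$}. If $F^\sigma$ denotes the series obtained by applying $\sigma\in P$ to the
coefficients of $F\in\fK_N[[t]]$, then the action induced from $\BdR(L)$ is
\begin{equation}\label{taylor}
\sigma F=e^{ut\partial}\bigl(F^\sigma(\chi t)\bigr),
\end{equation}
because both sides are continuous ring homomorphisms which agree on $\zeta_N$, $q_N$ and $t$.

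\subsubsection{Normalised trace and descent}
\begin{lemma}\label{trace}
There is a unique continuous map $\bR_M:\B_L\to\fK_M[t]/t^j$ which on each $\fK_N[t]/t^j$ is
$p^{-2n}\Tr_{\fK_N/\fK_M}$, applied to the coefficients. It is $P$-equivariant.
\end{lemma}
\begin{proof}
Consider the monomials $\mathbf b=q_N^a\zeta_N^b$ with $0\leq a,b<p^n$. They span $\fK_N$
over $\fK_M$, and they form an increasing family as $n$ grows. For
$f_{\mathbf b}\in\fK_M$ we have
\[v_p\bigl(\textstyle\sum f_{\mathbf b}\mathbf b\bigr)\leq\min v_p(f_{\mathbf b})+2 .\]
By density and clearing denominators, it suffices to check this for
$f_{\mathbf b}\in\Q_p(\zeta_M)[q_M]$. There it follows from
$v_p(\sum y_iq_N^i)=\min(v_p(y_i)+i/N)$ for $y_i\in\Q_p(\zeta_N)$, and from
$\Z_p[\zeta_N]=\bigoplus_{b<p^n}\Z_p[\zeta_M]\zeta_N^b$.

So the monomials form a Banach basis of $L$ over $\fK_M$. Their lifts
$\tilde q_N^a\tilde\zeta_N^b=\mathbf b\,e^{bt/N}$ are bounded. Filtering by powers of $t$, we
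see that the lifts form a Banach basis of $\B_L$ over $\fK_M[t]/t^j$. Let $\bR_M$ be the
coordinate of $1$ in this basis. It extends the normalised traces, because every
$\mathbf b\neq1$ has trace zero. Uniqueness follows from density, and equivariance from density
and \eqref{taylor}.
\end{proof}

Let $V$ be $\D$ or $V_{k,j}$, and let $V^+$ be $\D^+$ or a $P$-stable lattice in $V_{k,j}$.

\begin{lemma}\label{descent}
The kernel of the inflation map
\[\rH^2(P,\Lambda_L\otimes V^+/p^s)\to\rH^2(\cG_M,\Lambda\otimes V^+/p^s)\]
is killed by a power of $p$ independent of $s$. The inflation map
$\rH^2(P,\B_L\hat\otimes V)\to\rH^2(\cG_M,\B\hat\otimes V)$ is bijective.
\end{lemma}
\begin{proof}
The kernel $H$ of $\cG_M\to P$ is the absolute Galois group of $L$. As $L$ is perfectoid, the
maximal ideal of $\cO_L$ kills $\rH^i(H,\cO_{\overline L})$ for $i\geq1$
\cite[Proposition~7.13]{Sz}. So $p$ kills the cohomology of the cone of
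$\cO_L/p^s\to\mathrm R\Gamma(H,\cO_\bC/p^s)$. Now filter $\Lambda$ by powers of $\xi$, tensor with
the free $\Z/p^s$-module $V^+/p^s$, on which $H$ acts trivially, and apply
Hochschild--Serre. We find that $\rH^i$ of the cone of inflation is killed by
$p^{j(i+1)}$ for all $s$. This gives the first assertion. The second follows by taking the
limit over $s$, using the Milnor exact sequence, and inverting $p$.
\end{proof}

\subsubsection{The cohomology of $P_N$}
Put $\omega_N=\frac uN\cup\frac vN\in\rH^2(P_N,\Z_p(1))$. The group $P_N$ is an extension of
$\Z_p$, with coordinate $v/N$, by $\Z_p(1)$, with coordinate $u/N$. If $S$ is a
$\Z/p^s$-module with trivial action, Hochschild--Serre therefore gives an isomorphism
\begin{equation}\label{H2}
S\xrightarrow{\ \sim\ }\rH^2(P_N,S(1)),\qquad f\mapsto f\,\omega_N .
\end{equation}
By passing to the limit, the same holds if $S$ is a Banach space or its unit ball. Moreover
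\begin{equation}\label{cor}
\cor_{P_N}^P\omega_N=\omega_M .
\end{equation}
Indeed $\omega_M$ restricts to $p^{2n}\omega_N$, the index of $P_N$ is $p^{2n}$, and
$\rH^2(P,\Z_p(1))$ has no torsion.

\subsection{A formula for the dual exponential}\label{exp}
For $F\in\B_L$, write $\bR_MF=\sum_{i<j}f_it^i$ and put
\[\lambda_F(z)=\text{coefficient of $t^{j-1}$ in }e^{-zt\partial}\,\bR_MF
=\sum_{i=0}^{j-1}\frac{(-z)^i}{i!}\,\partial^if_{j-1-i}.\]
The operator $e^{-zt\partial}$ is the substitution $q_M\mapsto q_Me^{-zt/M}$. Let
$S=\fK_M\hat\otimes\sA$ if $V=\D$, and $S=\fK_M$ if $V=V_{k,j}$. As
$\deg\lambda_F\leq j-1\leq k-2$, we obtain in both cases a continuous map
\[\lambda:\B_L\hat\otimes V\to S(1),\qquad\lambda(F\otimes\mu)=\int\lambda_F(z)\,\mu .\]

\begin{lemma}
The map $\lambda$ is $P$-equivariant.
\end{lemma}
\begin{proof}
By Lemma~\ref{trace} we may assume that $F\in\fK_M[t]/t^j$. By \eqref{taylor},
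\[e^{-(u+\chi z)t\partial}\,\sigma F=(e^{-zt\partial}F)(\chi t).\]
So $\lambda_{\sigma F}(u+\chi z)=\chi^{j-1}\lambda_F(z)$, and \eqref{action} gives
$\lambda(\sigma F\otimes\sigma\mu)=\chi\,\lambda(F\otimes\mu)$.
\end{proof}

\begin{defn}\label{defexp}
Let $\bz\in\rH^2(\cG_M,V)$, and let $\mathbf y\in\rH^2(P,\B_L\hat\otimes V)$ be the unique class
whose inflation is the image of $\bz$. Using \eqref{H2}, we define $\exp^*(\bz)\in S$ by
\[\lambda_*\mathbf y=\exp^*(\bz)\,(u\cup v)=M^2\exp^*(\bz)\,\omega_M .\]
\end{defn}

\begin{prop}\label{same}
This map agrees with the maps $\exp^*_\Kato$ of \cite{W1} and $\exp^*_{\Kato,\nu}$ of
\cite{W2} on every class for which those are defined.
\end{prop}
\begin{proof}
We recall their definition. They apply to classes inflated from
$\rH^2(P,\B'\hat\otimes V)$, where $\B'\subset\BdR(L)$ is the closure of
$\bigcup_n\fK_N^+[[t]]$. One first applies $\bR_M$ and passes to the truncations $W$ of
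$\fK_M^+[[t]]\hat\otimes V$ modulo powers of the variables. One then identifies $\rH^2(P,W)$
with the coinvariants of $W(-1)$. This identification is functorial in $W$, and is normalised
so that, for $W=\Q_p(1)$, the cocycle $(\sigma,\tau)\mapsto u(\sigma)v(\tau)$ goes to $1$. Finally
one writes the resulting coinvariant as the class of $ft^{j-1}\otimes\delta_0$, with $f$ a power
series in $q_M$. The value of the map is $f$.

For $i<j$ we have
$\lambda(q_M^rt^i\otimes\mu)=q_M^r\int\frac{(-rz/M)^{j-1-i}}{(j-1-i)!}\mu$, and when $V=\D$ this
is $\sA$-linear in $\mu$ and vanishes on $T^j\D$. So $\lambda$ passes to the system of truncations,
with bounded denominators. It sends $ft^{j-1}\otimes\delta_0$ to $f$. By functoriality,
$\lambda_*\mathbf y=f\,(u\cup v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,$(2)$]
The polynomial $\lambda_F$ has degree at most $k-2$, so
$\Ev_k\circ\lambda=\lambda\circ(1\otimes\Sp_{k,j})$. Inflation and \eqref{H2} are functorial in
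the coefficients, and the assertion follows.
\end{proof}

\subsection{Application to the family of Euler systems}

\subsubsection{The Kummer cocycles}
Let $c\geq1$ be an integer prime to $6M$, and let $a,b$ be integers not both divisible by
$p$. Put $Y=q_N^a\zeta_N^b$ and $g=\Theta_c(q,Y)$. Following Colmez, we lift $g$ to
\[\tilde g=\Theta_c(\tilde q,\tilde q_N^a\tilde\zeta_N^b)=\Theta_c(q,Ye^{bt/N})\in\fK_N[[t]] .\]
For $\sigma\in P_N$, put $\ell(\sigma)=(au+b(\chi-1))/N\in\Z_p$ and
\begin{equation}\label{eta}
\eta(\sigma)=\frac1t\log\frac{\sigma\tilde g}{\tilde g}
=\frac1t\log\frac{\Theta_c(qe^{ut},\,Ye^{(b/N+\ell(\sigma))t})}{\Theta_c(q,\,Ye^{bt/N})}.
\end{equation}
These are cocycles on $P_N$, with values in $\Z_p(1)$ and $\B_L(1)$ respectively.

\begin{lemma}\label{kummer}
There is a power $\pi$ of $p$, depending only on $p$ and $j$, such that $\pi\eta$ takes values
in $\Lambda_L(1)$ and inflates to the image of $\pi\cdot(g)$ in $\rH^1(\cG_N,\Lambda(1))$.
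\end{lemma}
\begin{proof}
For $f\in\bC^*$, let $[f^\flat]$ denote the Teichm\"uller lift of a compatible system of
$p$-power roots of $f$. The class $(g)$ is represented by the cocycle
$\eta_0(\sigma)=t^{-1}\log(\sigma[g^\flat]/[g^\flat])\in\Z_p$. With
$h=t^{-1}\log(\tilde g/[g^\flat])\in\B$, we have
\[\eta(\sigma)=\eta_0(\sigma)+\chi\,\sigma h-h .\]
So it suffices to bound $h$. By Lemma~\ref{theta}\,(1), $\tilde g$ is a Teichm\"uller lift times
$f_1^{c^2}f_2^{-1}$, where $f_i\in\Ainf(\bC)$ and $v_p(\theta f_i)\leq1$. Now
\[f_i/[(\theta f_i)^\flat]\in1+\xi[p^\flat]^{-1}\Ainf(\bC).\]
Modulo $t^{j+1}$ this is a fixed bounded set, on which $\log$ is a fixed polynomial. Division
by $t$ is continuous, and changing $g^\flat$ changes $h$ by an element of $\Z_p$. The bound
follows.
\end{proof}

\begin{remark}
Definition~\ref{defexp} applies to every class. The proof above also shows that $\bz_X$ lies
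in the smaller domain recalled in Proposition~\ref{same} (compare \cite[\S5.2]{W1}). The
locally constant $\Z$-valued functions on $\varprojlim_n((\alpha,\beta)+M\Z^2)/N\Z^2$ have a
basis of characteristic functions of cosets. Choose $\tilde g$ and $g^\flat$ for these cosets,
and extend multiplicatively. The resulting distribution $h$ is bounded modulo each power of $t$,
so it is a measure. Adding its coboundary to the Kummer cocycle gives a cocycle on $P$
with values in $\B'$-valued measures. For $c\in\Z_p^*$ the factorisation of $g$ has exponents in
$\Z_p$, and the construction extends $\Z_p$-linearly. It remains to do the same for the second
row, take the cup product, and integrate $\Phi$.
\end{remark}

\subsubsection{The computation at finite level}
Let $c,d\geq1$ be integers prime to $6M$, and let $x\in\bM_2(\Z)$ be congruent to $A$ modulo $M$.
Attach $Y,\ell,\eta$ to $(c,a,b)$ and $Y',\ell',\eta'$ to $(d,a',b')$ as above. Put $Q=q^{p^n}$ and
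\[C_x=\frac1{(j-1)!}\Bigl(\frac{\det x}{aM}\Bigr)^{j-1}
E_{c,1}(Q,q_M^a\zeta_M^b)\,E_{d,j}(Q,q_M^{a'}\zeta_M^{b'}).\]
By Lemma~\ref{theta}\,(2), $C_x$ is bounded in terms of $p$, $j$ and $M$.

\begin{prop}\label{key}
For $\sigma,\tau\in P_N$ we have
\[\lambda_{\eta(\sigma)\eta'(\tau)}(b/a)=C_x\,\ell(\sigma)\ell'(\tau)+O(p^n),\]
with an implied constant depending only on $p$, $j$ and $M$.
\end{prop}
\begin{proof}
We first apply $\bR_M$. By \eqref{free}, the conjugates of $(Y,Y')$ over $\fK_M$ are the pairs
$(\zeta Y,\zeta'Y')$ with $\zeta^{p^n}=\zeta'^{\,p^n}=1$, each obtained once. So the average of the
product is the product of the averages:
\[\bR_M(\eta(\sigma)\eta'(\tau))=\bR_M\eta(\sigma)\cdot\bR_M\eta'(\tau).\]
Put $Z=Y^{p^n}=q_M^a\zeta_M^b$. By \eqref{eta} and \eqref{N1},
\[\bR_M\eta(\sigma)=\frac1{p^nt}
\log\frac{\Theta_c(Qe^{p^nut},\,Ze^{(b/M+p^n\ell(\sigma))t})}{\Theta_c(Q,\,Ze^{bt/M})}.\]

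Next we apply the ring homomorphism $e^{-zt\partial}$, for $z\in\Z_p$. It multiplies $Q$ by
$e^{-p^nzt}$ and $Z$ by $e^{-azt/M}$. Put $w=(b-az)/M\in M^{-1}\Z_p$, and let $\cL$ be the series of
Lemma~\ref{theta}\,(2) for the pair $(Q,Z)$. Then
\[e^{-zt\partial}\bR_M\eta(\sigma)
=\frac{\cL\bigl(p^n(u-z)t,\,(w+p^n\ell(\sigma))t\bigr)-\cL(-p^nzt,\,wt)}{p^nt}.\]
Modulo $t^j$, only the terms of $\cL$ of degree $\leq j$ matter, and their coefficients are
bounded. So this difference quotient equals
$u\,\cL_1(0,wt)+\ell(\sigma)\cL_2(0,wt)+O(p^n)$, where $\cL_1,\cL_2$ are the partial derivatives of
$\cL$. As $u\in N\Z_p$, we get
\[e^{-zt\partial}\bR_M\eta(\sigma)=-\ell(\sigma)\,E_{c,1}(Q,Ze^{wt})+O(p^n).\]
The same holds for $\eta'$, with $Z'=q_M^{a'}\zeta_M^{b'}$ and $w'=(b'-a'z)/M$.

For $z=b/a$ we have $w=0$ and $w'=\det x/(aM)$. It remains to note that the coefficient of
$t^{j-1}$ in $E_{d,1}(Q,Z'e^{w't})$ is $\frac{(w')^{j-1}}{(j-1)!}E_{d,j}(Q,Z')$.
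\end{proof}

\subsubsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{main}\,$(1)$]
Let $c,d\in\Z_p^*$, and let $S^+$ be the unit ball of $S=\fK_M\hat\otimes\sA$. Fix a power $\pi$ of
$p$ so large that:
\begin{itemize}
\item Lemma~\ref{kummer} holds, and $\pi$ kills the kernels in Lemma~\ref{descent};
\item $\pi\lambda$ and all the $\pi C_x$ are integral, and $\pi$ times the error in
Proposition~\ref{key} is divisible by $p^n$;
\item the image of $\pi^2\bz_X$ in $\rH^2(\cG_M,\Lambda\hat\otimes\D^+)$ is the inflation of a class
$\mathbf y\in\rH^2(P,\Lambda_L\hat\otimes\D^+)$.
\end{itemize}
The last condition can be met by the second part of Lemma~\ref{descent}.

Let $s\geq1$. Choose $n\geq s$ such that $\Phi$ modulo $p^s$ factors through $X_N$. Then choose
positive integers $c',d'$ prime to $6M$ and close to $c,d$, as in \S\ref{kato}. We use $c',d'$ to form
$\eta$, $\eta'$ and $C_x$. Note that Tate twists are trivial modulo $p^s$ on $\cG_N$.

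Modulo $p^s$, the class $\bz_X$ is the image under $\Phi$ of a class with coefficients in
$(\Z/p^s)[X_N](2)$. By \eqref{free}, this module is induced from $\cG_N$. Shapiro's lemma and
\eqref{cup} give
\[\bz_X\equiv\sum_x\cor_{\cG_N}^{\cG_M}
\bigl((g_{c',a/N,\beta/N})\cup(g_{d',a'/N,\delta/N})\otimes\Phi(x)\bigr)\pmod{p^s}.\]
Here $x=\bigl(\begin{smallmatrix}a&\beta\\a'&\delta\end{smallmatrix}\bigr)$ runs through the orbit
representatives given by $a=\alpha+iM$ and $a'=\gamma+i'M$ with $0\leq i,i'<p^n$. Inflation commutes
with corestriction, so Lemmas~\ref{kummer} and~\ref{descent} give
\begin{equation}\label{ys}
\pi\mathbf y=\pi\sum_x\cor_{P_N}^P\bigl(\pi\eta\cup\pi\eta'\otimes\Phi(x)\bigr)
\quad\text{in }\rH^2(P,\Lambda_L\otimes\D^+/p^s).
\end{equation}

We apply to \eqref{ys} the equivariant map $\pi\lambda$, which commutes with corestriction. The
left side becomes $\pi^4M^2\exp^*(\bz_X)\,\omega_M$. On the right, the cocycle relation gives
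$(\eta\cup\eta')(\sigma,\tau)=\eta(\sigma)(\eta'(\sigma\tau)-\eta'(\sigma))$, and likewise for
$\ell\cup\ell'$. So by Proposition~\ref{key} the right side becomes
\[\sum_x\pi^4\kappa(a)(\det x)^{-j}C_x\,\cor_{P_N}^P(\ell\cup\ell')
\quad\text{in }\rH^2(P,S^+/p^s(1)).\]
Modulo $p^s$ we have $\ell=a\frac uN+\beta\frac vN$ and $\ell'=a'\frac uN+\delta\frac vN$. If $f$ is
$\frac uN$ or $\frac vN$, then $f$ is a homomorphism modulo $p^{s+1}$, so modulo $p^s$ the cocycle
$f\cup f$ is the coboundary of $-\binom f2$. By anticommutativity,
$\ell\cup\ell'=\det x\cdot\omega_N$.

Using \eqref{cor} and \eqref{H2}, we conclude that, modulo $p^s\pi^{-4}M^{-2}S^+$,
\[\exp^*(\bz_X)\equiv\frac{M^{-1-j}}{(j-1)!}
\sum_a\kappa(a)a^{1-j}E_{c',1}(q^{p^n},q_M^a\zeta_M^\beta)
\sum_{a'}E_{d',j}(q^{p^n},q_M^{a'}\zeta_M^\delta).\]
By \eqref{N2} and \eqref{Etheta}, the sum over $a'$ is $E^{(j)}_{d',\gamma/M,\delta/M}$. By
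\eqref{Etheta} again, $E_{c',1}(q^{p^n},q_M^a\zeta_M^\beta)=E^{(1)}_{c',a/N,\beta/M}(q^{p^n})$. Since
$\pi$ does not depend on $c'$ and $d'$, we may let them tend to $c$ and $d$. The sum over $a$ then
becomes the Riemann sum of level $N$ for $\int\kappa(a)a^{1-j}\mu_1$. Letting $s\to\infty$ and using
Lemma~\ref{measure}, we obtain
\[\exp^*(\bz_X)=\frac{M^{-1-j}}{(j-1)!}\Bigl(\int\kappa(a)a^{1-j}\mu_1\Bigr)
E^{(j)}_{d,\gamma/M,\delta/M},\]
which is \eqref{eisfamily}.
\end{proof}

\end{document}
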